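\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly exponential bounds on edge-ordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{edge-ordered Ramsey number} $\overline{R}_e(\mathfrak{G})$ of an edge-ordered graph $\mathfrak{G}$ is the least $N$ for which the edges of $K_N$ can be ordered so that each red-blue coloring contains a monochromatic copy of $\mathfrak{G}$.

We show that $\overline{R}_e(\mathfrak{G}) \leq 2^{O(n\log n)}$ for all $\mathfrak{G}$ on $n$ vertices, improving the bound $2^{O(n^2\log^2 n)}$ of Fox and Li.
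More generally, we obtain the bound $n^{O(\Delta)}$ for graphs of maximum degree $\Delta$.
One ordering of $K_N$ serves all these graphs at once, and in this form the exponent is optimal up to a constant factor for all $n$ and $\Delta$.
For bipartite $\mathfrak{G}$, we prove the optimal bound $\overline{R}_e(\mathfrak{G}) \leq 2^{O(n)}$, which settles the bipartite case of a problem of Balko and Vizer.
\end{abstract}

\section{Introduction}

A graph $G$ together with a linear order on its edges is called an \emph{edge-ordered graph} and is denoted by $\mathfrak{G}$.
A \emph{copy} of $\mathfrak{G}$ in an edge-ordered graph $\mathfrak{K}$ is an injection $V(G) \to V(K)$ that sends edges to edges and preserves their order.
Following Balko and Vizer~\cite{bv20}, we write $\overline{R}_e(\mathfrak{G})$ for the least $N$ such that some edge-ordering of $K_N$ has a monochromatic copy of $\mathfrak{G}$ in each red-blue coloring of its edges.
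We refer to this edge-ordered complete graph as the \emph{host}.

We also consider hosts that serve many graphs at once.
Let $\overline{U}_e(n,\Delta)$ be the least $N$ for which $K_N$ has an edge-ordering with the following property: in each red-blue coloring, one of the two colors contains copies of all edge-ordered graphs with $n$ vertices and maximum degree at most $\Delta$.
Each such graph $\mathfrak{G}$ satisfies $\overline{R}_e(\mathfrak{G}) \leq \overline{U}_e(n,\Delta)$.

The main theorem of Balko and Vizer~\cite{bv20} says that $\overline{R}_e(\mathfrak{G})$ is finite, which can also be derived from the work of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn19}.
Their proof relies on the Graham--Rothschild Theorem and gives a huge bound.
For bipartite graphs on $n$ vertices, they obtained the bound $2^{O(n^3\log n)}$, and they asked whether $2^{O(n)}$ vertices suffice for all graphs.

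Fox and Li~\cite{fl20} proved
\[\overline{U}_e(n,n-1) \leq 2^{100n^2\log^2 n},\]
and they showed that $\overline{R}_e(\mathfrak{G}) \leq n^{600d^3\log(d+1)}$ if $\mathfrak{G}$ is $d$-degenerate.
As far as we know, these are the best previous estimates for two colors, even for bipartite graphs.
Recently, Balko and Gli\v{s}i\'c~\cite{bg26} obtained the bound $2^{O(n^4\log n)}$ for any fixed number of colors, together with estimates for hypergraphs.
More background can be found in the survey~\cite{b25}.

A related notion is the induced Ramsey number of an $n$-vertex graph.
It was bounded by $2^{O(n\log^2 n)}$ in~\cite{kpr98} and by $2^{O(n\log n)}$ in~\cite{cfs12}.
Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{acdfm25} proved the bound $2^{O(n)}$ with a single host for all $n$-vertex graphs; see~\cite{n26} for an off-diagonal version.
We will see that no single host of this size exists for edge-ordered graphs.

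We write $[n]=\{1,\dots,n\}$, and we use $\log$ and $\ln$ for the binary and the natural logarithm, respectively.

\section{Our results}
\label{sec-results}

Our first result is an upper bound in terms of the maximum degree.

\begin{theorem}
\label{thm-main}
There is an absolute constant $C$ such that, for all integers $n \geq 2$ and $\Delta \geq 1$,
\[\overline{U}_e(n,\Delta) \leq n^{C\Delta}.\]
\end{theorem}

\begin{corollary}
\label{cor-main}
Every edge-ordered graph $\mathfrak{G}$ on $n$ vertices satisfies $\overline{R}_e(\mathfrak{G}) \leq 2^{O(n\log n)}$.
\end{corollary}

A routine counting argument shows that Theorem~\ref{thm-main} is tight up to the value of $C$.

\begin{proposition}
\label{prop-lower}
If $1 \leq \Delta < n$ and $n\Delta \geq 9$, then $\overline{U}_e(n,\Delta) \geq (n\Delta/9)^{\Delta/3}$.
\end{proposition}

Thus $\overline{U}_e(n,\Delta) = n^{\Theta(\Delta)}$ in the whole range $1 \leq \Delta < n$.
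In particular, the correct bound in the theorem of Fox and Li is $2^{\Theta(n\log n)}$.

The same counting shows that a host containing all edge-orderings of $K_{n,n}$ has $2^{\Omega(n\log n)}$ vertices.
As our second result, we pass this barrier by building the host from the given graph.

\begin{theorem}
\label{thm-bipartite}
There is an absolute constant $C$ such that every bipartite edge-ordered graph $\mathfrak{G}$ on $n$ vertices satisfies
\[\overline{R}_e(\mathfrak{G}) \leq 2^{Cn}.\]
\end{theorem}

This is again tight up to the value of $C$, since a random coloring shows that the ordinary Ramsey number of $K_{n,n}$ is at least $2^{n/2}$.
Hence $\overline{R}_e(\mathfrak{G}) = 2^{\Theta(n)}$ for every edge-ordering $\mathfrak{G}$ of $K_{n,n}$.
We do not solve the problem of Balko and Vizer for general graphs, where a factor of $\log n$ in the exponent remains; see Section~\ref{sec-open}.

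Our proofs build on several earlier ideas.
If one color cannot be embedded greedily, then it is sparse between two large sets.
This principle is used in~\cite{grr00,kpr98}, and Fox and Li~\cite{fl20} adapted it to edge-orderings by passing to ever shorter intervals of the order.
From Conlon, Fox, and Sudakov~\cite{cfs12} we take the idea of applying it to the two colors alternately, and of embedding the graph in pieces.
We add two ingredients.
All sets are split simultaneously in a random interval, so only $O(\Delta)$ nested intervals are needed.
Also, the edges of each interval are concentrated on a small set of vertices, so passing to a subinterval costs a polynomial factor per vertex instead of per edge.

The host in Theorem~\ref{thm-bipartite} is an iterated blow-up of $\mathfrak{G}$.
Blow-ups of the target graph were used in~\cite{bv20,kpr98}, and we spread them out by hashing as in~\cite{ill89}.
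The proof exploits the fact that embedding becomes cheaper as one color becomes rare, in the spirit of Erd\H{o}s and Szemer\'edi~\cite{es72} and Sudakov~\cite{s11}.

We prove Theorem~\ref{thm-main} and Proposition~\ref{prop-lower} in Section~\ref{sec-main} and Theorem~\ref{thm-bipartite} in Section~\ref{sec-bipartite}.
Section~\ref{sec-open} lists some open problems.

\section{Proofs of Theorem~\ref{thm-main} and Proposition~\ref{prop-lower}}
\label{sec-main}

We need two standard probabilistic tools.

\begin{theorem}[Chernoff--Hoeffding bounds~\cite{as16,h63}]
\label{thm-chernoff}
Let $X$ be a sum of $k$ independent random variables with values in $[0,a]$, and let $\mu=\E X$.
For $0<\delta<1$, $\mu' \geq \mu$, and $t>0$,
\begin{gather*}
\Pr[X \leq (1-\delta)\mu] \leq e^{-\delta^2\mu/(2a)}, \qquad \Pr[X \geq 2\mu'] \leq e^{-\mu'/(3a)},\\
\Pr[|X-\mu| \geq t] \leq 2e^{-2t^2/(ka^2)}.
\end{gather*}
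\end{theorem}

\begin{theorem}[The Lov\'asz Local Lemma~\cite{as16}]
\label{thm-lll}
Consider finitely many events, each of probability at most $q$ and each mutually independent of all but at most $d$ of the others.
If $eq(d+1) \leq 1$, then with positive probability none of them occurs.
\end{theorem}

In Theorem~\ref{thm-main}, we may assume $\Delta<n$.
Increasing $\Delta$ and $n$ by bounded factors only affects the constant.
It therefore suffices to treat the case where $\Delta=8^s$ with $s$ large and $n \geq \Delta$.
We set
\[N=n^{C\Delta}, \quad D=2^{18}\Delta, \quad b=n^{21}, \quad \eta=n^{-6}, \quad p=n^{-8}, \quad \eps=n^{-25}.\]
Here $C$ is a sufficiently large integer constant and $s$ is sufficiently large in terms of $C$.
In particular, $\ln N \leq n^2$.

We first construct the host.
Take a rooted tree whose leaves all have depth $D$ and whose other nodes have $b^2$ children each.
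Split the children of each such node into $n^2$ \emph{groups} of equal size, indexed by $[n^2]$.
A \emph{label} is a pair $(w,i)$, where $w$ is a node and $i \in [n^2]$.
There are at most $N$ labels.

A label $(w',i')$ is \emph{below} $w$ if $w'$ is $w$ or a descendant of $w$.
The \emph{block} $B(w,i)$ consists of the label $(w,i)$ and of all labels below the children of $w$ from the $i$th group.
The blocks $B(w,1),\dots,B(w,n^2)$ partition the labels below $w$.
We can thus order all labels recursively so that $B(w,1)<\dots<B(w,n^2)$ for every $w$.

\begin{lemma}
\label{lem-host}
There are sets $S_w \subseteq [N]$, one for each node $w$, and an assignment of labels to some edges of $K_N$ with the following properties.
\begin{enumerate}
\item[(i)] The set of the root is $[N]$, and an edge with a label below $w$ has both ends in $S_w$.
\item[(ii)] If $w$ is not a leaf, $U \subseteq S_w$, and $|U| \geq \sqrt{N}$, then fewer than $\eta b^2$ children $w'$ of $w$ satisfy $|U \cap S_{w'}| < (1-\eta)|U|/b$.
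\item[(iii)] For every label $(w,i)$ and all disjoint $X,Y \subseteq S_w$, the number of edges between $X$ and $Y$ with label $(w,i)$ differs from $p|X||Y|$ by at most $N^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign $[N]$ to the root.
If $w'$ is a child of $w$, then put each vertex of $S_w$ into $S_{w'}$ with probability $1/b$, making all choices independently.

Fix a node $w$, a set $U$ of size $u \geq \sqrt{N}$, and $\eta b^2$ children of $w$.
Given $U \subseteq S_w$, the sum of $|U \cap S_{w'}|$ over these children is binomial with mean $\eta bu$.
It is at most $(1-\eta)\eta bu$ with probability at most $e^{-\eta^3bu/2}=e^{-n^3u/2}$.
For a given $u$, there are at most $N^{u+1}2^{b^2} \leq e^{3n^2u}$ choices to consider.
Hence (ii) fails with probability less than $1/3$.

Next, fix distinct vertices $x$ and $y$.
The nodes $w$ with $x,y \in S_w$ form a branching process with offspring distribution $\mathrm{Bin}(b^2,b^{-2})$, stopped at depth $D$.
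Let $W_k$ be the number of such nodes of depth at most $k$.
Set $\lambda=(2D+1)^{-2} \geq n^{-3}$ and $u_k=\ln \E e^{\lambda W_k}$.
Then $u_0=\lambda$ and, as long as $u_k \leq 1$,
\[u_{k+1} = \lambda+b^2\ln\bigl(1+b^{-2}(e^{u_k}-1)\bigr) \leq \lambda+e^{u_k}-1 \leq \lambda+u_k+u_k^2.\]
Induction gives $u_k \leq (2k+1)\lambda$ for $k \leq D$, since this bound implies $u_k^2 \leq \lambda$.
In particular, $u_D \leq 1$, and so $\Pr[W_D>n^6] \leq e^{1-n^3}$.
There are at most $e^{2n^2}$ pairs of vertices.
We can therefore fix the sets $S_w$ so that (ii) holds and each pair lies in at most $n^6$ of them.

Call a label $(w,i)$ \emph{available} for an edge $xy$ if $x,y \in S_w$.
Each edge has at most $n^8=1/p$ available labels.
Independently for each edge, choose at most one label so that each available label is chosen with probability exactly $p$.
Then (i) holds, as the sets along each branch are nested.
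By Theorem~\ref{thm-chernoff}, a given label and a given pair $X,Y$ violate (iii) with probability at most $2e^{-8N}$.
There are at most $N3^N$ such choices, so (iii) holds with positive probability.
\end{proof}

Order the edges of $K_N$ according to their labels, breaking ties arbitrarily and placing unlabeled edges last.
This is our host, and we fix a red-blue coloring of it.
For a color $c$ and disjoint nonempty sets $X$ and $Y$, let $d^c_w(X,Y)$ be the fraction of pairs from $X \times Y$ that have color $c$ and a label below $w$.
Define $d^c_{w,i}(X,Y)$ in the same way, using the labels from $B(w,i)$.
We write $\bar{c}$ for the color different from $c$.

We will repeatedly replace a set of vertices by two subsets with a low density of one color between them.
The color is prescribed in advance.
Let $\ell=4s+2$.
For $0 \leq h<\ell$, let $c_h$ be blue if $h$ is odd and $h<2s$, and let $c_h$ be red otherwise.
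For a color $c$ and $h \leq \ell$, let $a_c(h)$ be the number of $g$ with $0 \leq g<h$ and $c_g \neq c$.
For $h<\ell$, set
\[\pi_h=2^{-a_{c_h}(h)}=2^{-\min\{\lceil h/2\rceil,s\}} \qquad\text{and}\qquad t_h=64\Delta\pi_h.\]
Since $s$ is large,
\begin{equation}
\label{eq-pi}
\pi_h \geq \Delta^{-1/3}, \qquad \sum_{h<\ell}\pi_h \leq 4, \qquad 2^\ell=4\Delta^{4/3} \leq n^2.
\end{equation}

A \emph{configuration} consists of a node $w$, a set $\Sigma$ of binary strings of length at most $\ell$, and pairwise disjoint nonempty sets $U_\sigma \subseteq S_w$ for $\sigma \in \Sigma$.
We require that each infinite binary sequence starts with exactly one string from $\Sigma$.
Thus $\sum_{\sigma \in \Sigma}2^{-|\sigma|}=1$ and $|\Sigma| \leq n^2$.
For distinct $\sigma,\tau \in \Sigma$, set $c(\sigma,\tau)=c_h$, where $h$ is the length of their longest common prefix.
A string $\sigma \in \Sigma$ is \emph{open} if $|\sigma|<\ell$.
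In this case, we write $c_\sigma$, $\pi_\sigma$, and $t_\sigma$ for $c_{|\sigma|}$, $\pi_{|\sigma|}$, and $t_{|\sigma|}$.

For each open $\sigma$ and each $i \in [n^2]$, fix a maximal family $\mathcal{F}_{\sigma,i}$ of pairs $(X,Y)$ with $d^{c_\sigma}_{w,i}(X,Y)<\eps$ such that the sets in these pairs are pairwise disjoint subsets of $U_\sigma$ of size $\lceil \eps^{3t_\sigma}|U_\sigma|\rceil$.
Let $R_{\sigma,i}$ be the set of vertices of $U_\sigma$ that the family does not cover.
Set $\gamma_{\sigma,i}=1-|R_{\sigma,i}|/|U_\sigma|$, and let $\gamma_\sigma$ be the average of $\gamma_{\sigma,i}$ over $i$.
By maximality and averaging,
\begin{equation}
\label{eq-dense}
d^{c_\sigma}_{w,i}(X,Y) \geq \eps \quad\text{for all disjoint } X,Y \subseteq R_{\sigma,i} \text{ with } |X|,|Y| \geq \eps^{3t_\sigma}|U_\sigma|.
\end{equation}

The next lemma is the core of the proof.
It provides a configuration in which the earlier splits are still sparse and few new splits are possible.

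\begin{lemma}
\label{lem-stable}
There is a configuration such that
\begin{enumerate}
\item[(a)] $|U_\sigma| \geq N^{0.9}$ for every $\sigma \in \Sigma$,
\item[(b)] $d_w^{c(\sigma,\tau)}(U_\sigma,U_\tau) \leq n^9\eps$ for all distinct $\sigma,\tau \in \Sigma$,
\item[(c)] $\sum_{\sigma\text{ open}} 2^{-|\sigma|}\Delta\pi_\sigma\gamma_\sigma \leq 2^{-14}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a configuration, define
\[P=\sum_{\sigma \in \Sigma}2^{-|\sigma|}\sum_{h<|\sigma|}\Delta\pi_h, \qquad
Q=\sum_{\{\sigma,\tau\}}2^{-|\sigma|-|\tau|}d_w^{c(\sigma,\tau)}(U_\sigma,U_\tau), \qquad
\Phi=P-\frac{Q}{n^3\eps},\]
where $\{\sigma,\tau\}$ ranges over the two-element subsets of $\Sigma$.
By~\eqref{eq-pi}, we have $0 \leq P \leq 4\Delta$.
Consider the configurations that satisfy
\begin{equation}
\label{eq-invariant}
\Phi \geq 2^{-15}k \qquad\text{and}\qquad |U_\sigma| \geq n^{-28k}N\prod_{h<|\sigma|}\eps^{3t_h} \quad\text{for all } \sigma \in \Sigma,
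\end{equation}
where $k$ is the depth of $w$.
One example consists of the root, the empty string, and the set $[N]$.
Choose such a configuration with $k$ as large as possible.

We have $k \leq 2^{17}\Delta<D$, so $w$ is not a leaf.
Since $\sum_h t_h \leq 256\Delta$ and $C$ is large, (a) holds.
From $\Phi \geq 0$ we get $Q \leq 4n^4\eps$, which gives (b) because $4^\ell \leq n^4$.
Suppose for contradiction that (c) fails.
We find a configuration of depth $k+1$ that satisfies~\eqref{eq-invariant}.

Choose a child $w'$ of $w$ uniformly at random, and let $i$ be the index of its group.
Independently for each open $\sigma$, choose a uniformly random vertex $x_\sigma \in U_\sigma$.
If $x_\sigma \in X \cup Y$ for some $(X,Y) \in \mathcal{F}_{\sigma,i}$, then \emph{split} $\sigma$: replace it by $\sigma0$ and $\sigma1$, and set $U'_{\sigma0}=X$ and $U'_{\sigma1}=Y$.
Otherwise keep $\sigma$ and set $U'_\sigma=R_{\sigma,i}$.
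If $\sigma$ is not open, keep it and set $U'_\sigma=U_\sigma$.
Let $\Sigma'$ be the resulting set of strings.

Call the outcome \emph{good} if $|U'_\sigma| \geq \eta|U_\sigma|$ for each kept string $\sigma$, and $|U'_\sigma \cap S_{w'}| \geq (1-\eta)|U'_\sigma|/b$ for each $\sigma \in \Sigma'$.
The first condition fails with probability at most $n^2\eta$.
If it holds, then all sets $U'_\sigma$ have size at least $\sqrt{N}$.
Given $i$ and the vertices $x_\sigma$, the node $w'$ is uniform among $b^2/n^2$ children.
By Lemma~\ref{lem-host}(ii), the second condition then fails with probability at most $n^4\eta$.
So the outcome is good with probability at least $1-2n^{-2}$.

For a good outcome, the node $w'$ and the sets $U'_\sigma \cap S_{w'}$ form a configuration of depth $k+1$ that meets the size bound in~\eqref{eq-invariant}.
Denote its parameters by $P'$, $Q'$, and $\Phi'$.

The number $P'$ depends only on $\Sigma'$, so it is defined for all outcomes, and $0 \leq P'-P \leq 4\Delta$.
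An open string $\sigma$ is split with probability $\gamma_\sigma$.
Thus $\E[P'-P]$ is the sum in (c), and
\begin{equation}
\label{eq-progress}
\E[P'-P \mid \text{good}] \geq 2^{-14}-4\Delta \cdot 2n^{-2} \geq 2^{-14}-8/n.
\end{equation}

To estimate $Q'$, define
\[Q^*=\sum_{\{\sigma,\tau\} \subseteq \Sigma'}2^{-|\sigma|-|\tau|}\,b^2\,d_{w'}^{c(\sigma,\tau)}(U'_\sigma,U'_\tau).\]
All edges with labels below $w'$ lie inside $S_{w'}$, so $Q' \leq (1-\eta)^{-2}Q^*$ for good outcomes.
We claim that
\begin{equation}
\label{eq-martingale}
\E Q^* \leq Q+n^2\eps.
\end{equation}

Fix $w'$ and $\sigma \in \Sigma$.
Choose $x_\sigma$ if $\sigma$ is open, then choose uniformly one of the one or two strings of $\Sigma'$ that arise from $\sigma$, and then choose a uniform vertex of the corresponding set $U'$.
The resulting vertex is uniform in $U_\sigma$, and these experiments are independent for different strings.
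Hence, given $w'$, the terms of $Q^*$ that arise from two distinct strings $\sigma,\tau \in \Sigma$ have total expectation
\[2^{-|\sigma|-|\tau|}\,b^2\,d_{w'}^{c(\sigma,\tau)}(U_\sigma,U_\tau).\]
The average of this over the $b^2$ children $w'$ is at most the term of $Q$ corresponding to $\{\sigma,\tau\}$.

The remaining terms of $Q^*$ come from pairs $\{\sigma0,\sigma1\}$ created by a split, and their weights sum to at most $1$.
Given $i$ and the chosen pair $(X,Y) \in \mathcal{F}_{\sigma,i}$, the average of $b^2d_{w'}^{c_\sigma}(X,Y)$ over the $i$th group is at most $n^2d_{w,i}^{c_\sigma}(X,Y)<n^2\eps$.
This proves~\eqref{eq-martingale}.

Using $Q \leq 4n^4\eps$, we obtain
\[\E[Q' \mid \text{good}] \leq (1+3n^{-2})(Q+n^2\eps) \leq Q+14n^2\eps.\]
Together with~\eqref{eq-progress}, this gives $\E[\Phi'-\Phi \mid \text{good}] \geq 2^{-14}-22/n \geq 2^{-15}$.
So some good outcome satisfies~\eqref{eq-invariant}, contradicting the choice of $k$.
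\end{proof}

We fix the configuration from Lemma~\ref{lem-stable} and distribute the vertices of the target graph among its sets.
For a map $\varphi \colon V(G) \to \Sigma$, an edge $uv$ of $G$ is \emph{inner} if $\varphi(u)=\varphi(v)$ and \emph{outer} otherwise.

\begin{lemma}
\label{lem-partition}
There are a color $c$ and a set $\mathcal{A} \subseteq \Sigma$ such that $c(\sigma,\tau)=\bar{c}$ for all distinct $\sigma,\tau \in \mathcal{A}$ and the following holds.
For every edge-ordered graph $\mathfrak{G}$ with $n$ vertices and maximum degree at most $\Delta$, there are a map $\varphi \colon V(G) \to \mathcal{A}$ and a strictly increasing map $i \colon E(G) \to [n^2]$ such that, whenever a vertex $v$ lies in an inner edge, the string $\sigma=\varphi(v)$ is open, $c_\sigma=c$, and
\begin{equation}
\label{eq-load}
\sum_{\text{inner } e \ni v}\left(\gamma_{\sigma,i(e)}+\frac{1}{t_\sigma}\right) \leq \frac12.
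\end{equation}
\end{lemma}
\begin{proof}
For a color $c$, we select a random subset of $\Sigma$ as follows.
For each binary string whose length $h<\ell$ satisfies $c_h=c$, choose an independent random bit.
Select $\sigma \in \Sigma$ if each of its proper prefixes of this kind is followed in $\sigma$ by the chosen bit.
Then $\sigma$ is selected with probability $2^{a_c(|\sigma|)-|\sigma|}$.
Any two selected strings $\sigma,\tau$ satisfy $c(\sigma,\tau)=\bar{c}$, and the sum of $2^{-a_c(|\sigma|)}$ over the selected strings is always $1$.

Give each $\sigma \in \Sigma$ the weight $2^{-|\sigma|}$.
Suppose first that the strings of length $\ell$ have total weight at least $1/3$.
Let $c$ be blue, so that $a_c(\ell)=3s+2$.
The expected number of selected strings of length $\ell$ is at least $2^{3s+2}/3 \geq \Delta+1$.
We can thus take a set $\mathcal{A}$ of $\Delta+1$ strings that are selected together.
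Let $\varphi$ be a proper coloring of $G$ by the elements of $\mathcal{A}$, and let $i$ be any strictly increasing map.
There are no inner edges, so we are done.

Otherwise, for some color $c$, the open strings with $c_\sigma=c$ have total weight at least $1/3$.
Let $\mathcal{A}$ be the set of selected strings of this type.
They satisfy $2^{-a_c(|\sigma|)}=\pi_\sigma$, so $\sum_{\sigma \in \mathcal{A}}\pi_\sigma \leq 1$, and Lemma~\ref{lem-stable}(c) gives
\[\E\sum_{\sigma \in \mathcal{A}}\pi_\sigma(1-2^{10}\Delta\pi_\sigma\gamma_\sigma) \geq \frac13-\frac1{16}>\frac14.\]
We can therefore fix $\mathcal{A}$ with $\sum_{\sigma \in \mathcal{A}}\pi_\sigma \geq 1/4$ and $\sum_{\sigma \in \mathcal{A}}\Delta\pi_\sigma^2\gamma_\sigma \leq 2^{-10}$.
At least $n^2/2$ indices $i$ then satisfy
\begin{equation}
\label{eq-goodindex}
\sum_{\sigma \in \mathcal{A}}\Delta\pi_\sigma^2\gamma_{\sigma,i} \leq 2^{-9}.
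\end{equation}
As $G$ has at most $n^2/2$ edges, we can choose the increasing map $e \mapsto i(e)$ with values among these indices.
By~\eqref{eq-pi} and~\eqref{eq-goodindex}, we have $\gamma_{\sigma,i(e)}+1/t_\sigma \leq \Delta^{-1/3}$ for all $\sigma \in \mathcal{A}$ and $e \in E(G)$.

Say that $\sigma \in \mathcal{A}$ is \emph{allowed} for a vertex $v$ if $\pi_\sigma\sum_{e \ni v}\gamma_{\sigma,i(e)} \leq 2^{-6}$.
By~\eqref{eq-goodindex}, the sum of $\pi_\sigma$ over the other strings of $\mathcal{A}$ is at most $1/8$.
So the sum over the allowed strings is at least $1/8$.
Independently for each $v$, choose $\varphi(v)$ among the allowed strings with probability proportional to $\pi_\sigma$.
Then $\Pr[\varphi(v)=\sigma] \leq 8\pi_\sigma$.

Given $\varphi(v)=\sigma$, the left side of~\eqref{eq-load} is a sum of independent variables with values in $[0,\Delta^{-1/3}]$.
Its mean is at most $8(2^{-6}+\Delta\pi_\sigma/t_\sigma)=1/4$.
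By Theorem~\ref{thm-chernoff}, the inequality~\eqref{eq-load} fails for $v$ with probability at most $e^{-\Delta^{1/3}/12}$.
This event is mutually independent of the events for all vertices at distance more than $2$ from $v$.
Since $\Delta$ is large, Theorem~\ref{thm-lll} with $d=\Delta^2$ gives the desired map $\varphi$.
\end{proof}

It remains to embed the graph, which we do by counting.
Suppose that each vertex $v$ of a graph has a nonempty finite set $V_v$ and each edge $e=uv$ has a function $g_e \colon V_u \times V_v \to [0,\infty)$.
For a set $F$ of edges, let
\[Z(F)=\E\prod_{uv \in F}g_{uv}(x_u,x_v),\]
where the elements $x_v \in V_v$ are independent and uniform.
Let $F^e$ be the set of edges of $F$ that are disjoint from $e$.
If $e=uv \notin F$ and all variables except $x_u$ and $x_v$ are fixed, then the product over $F^e$ is constant, while the product over $F \setminus F^e$ has the form $f_1(x_u)f_2(x_v)$.

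\begin{lemma}
\label{lem-counting}
Suppose that the graph has maximum degree at most $t$, and let $\delta=\frac12(\eps/2)^{2t}$.
Suppose also that each function $g_{uv}$ takes values in $\{0,1\}$ and has average at least $\eps$ on $X \times Y$ whenever $X \subseteq V_u$, $Y \subseteq V_v$, $|X| \geq \delta|V_u|$, and $|Y| \geq \delta|V_v|$.
Then $Z(F \cup \{e\}) \geq (\eps/2)Z(F)$ for every set $F$ of edges and every edge $e \notin F$.
\end{lemma}
\begin{proof}
We use induction on $|F|$.
Since $|F \setminus F^e| \leq 2t$, the induction hypothesis gives $Z(F) \geq (\eps/2)^{2t}Z(F^e)=2\delta Z(F^e)$.
Let $e=uv$, and fix all variables except $x_u$ and $x_v$.
The functions $f_1$ and $f_2$ are indicators of sets, so
\[\E[g_ef_1f_2] \geq \eps\bigl(\E[f_1f_2]-\delta\bigr),\]
where the right side is negative if one of the two sets is too small for the assumption to apply.
Multiplying by the product over $F^e$ and averaging, we get
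\[Z(F \cup \{e\}) \geq \eps\bigl(Z(F)-\delta Z(F^e)\bigr) \geq (\eps/2)Z(F). \qedhere\]
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $c$ and $\mathcal{A}$ be given by Lemma~\ref{lem-partition}.
We show that every edge-ordered graph $\mathfrak{G}$ with $n$ vertices and maximum degree at most $\Delta$ has a copy in color $c$.
Take the maps $\varphi$ and $i$ for $\mathfrak{G}$.
It suffices to embed $G$ so that each edge $e$ gets color $c$ and a label from $B(w,i(e))$.
For an inner edge $e$, let $g_e$ be the indicator of the pairs with this property.
For an outer edge $e$, let $g_e$ equal $1/p$ on the pairs with label $(w,i(e))$, regardless of their color, and $0$ elsewhere.

Call an edge of the host \emph{wrong} if it has color $\bar{c}$ and a label below $w$.
We choose the sets $V_v$ so that wrong edges are rare.
Process the strings $\sigma \in \mathcal{A}$ one at a time.
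For each $v$ with $\varphi(v)=\sigma$, we define a set $V_v \subseteq U_\sigma$ and a probability measure $\nu_v$ on $V_v$.
First, discard a vertex $x \in U_\sigma$ if
\begin{enumerate}
\item[(1)] it has more than $n^{12}\eps|U_\tau|$ wrong edges to $U_\tau$ for some $\tau \in \mathcal{A} \setminus \{\sigma\}$, or
\item[(2)] the set of vertices joined to $x$ by a wrong edge has $\nu_u$-measure more than $n^{14}\eps$ for some $u$ that was processed with an earlier string.
\end{enumerate}
By Lemma~\ref{lem-stable}(b), rule (1) discards at most $n^2 \cdot n^{-3}|U_\sigma|$ vertices.
All vertices of $V_u$ have survived rule (1), so the measure in (2) has average at most $n^{12}\eps$ over $x \in U_\sigma$.
Hence rule (2) discards at most $n \cdot n^{-2}|U_\sigma|$ vertices.

Let $\varphi(v)=\sigma$.
By~\eqref{eq-load}, at least half of the vertices of $U_\sigma$ lie in $R_{\sigma,i(e)}$ for all inner edges $e \ni v$.
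At least $|U_\sigma|/4$ of them were not discarded, and we choose $V_v$ among these.
This can be done so that the sets $V_v$ are pairwise disjoint and have size $\lceil |U_\sigma|/(8n)\rceil$.

If $\varphi^{-1}(\sigma)$ spans an edge, then it induces a graph of maximum degree at most $t_\sigma$ by~\eqref{eq-load}.
Since $\frac12(\eps/2)^{2t_\sigma}/(8n) \geq \eps^{3t_\sigma}$, the property~\eqref{eq-dense} shows that Lemma~\ref{lem-counting} applies to this graph.
So, in any case, some tuple $(x_v)_{\varphi(v)=\sigma}$ with $x_v \in V_v$ satisfies $g_{uv}(x_u,x_v)=1$ for all edges $uv$ inside $\varphi^{-1}(\sigma)$.
Let $\nu_v$ be the distribution of $x_v$ in a uniformly random tuple of this kind.
This completes the choice of the sets.

Let $E_0$ be the set of all inner edges.
For $F \subseteq E_0$, the quantity $Z(F)$ factorizes over the strings of $\mathcal{A}$.
Lemma~\ref{lem-counting} thus gives $Z(E_0)>0$ and
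\begin{equation}
\label{eq-ratio}
Z(F^e) \leq (2/\eps)^{2\Delta}Z(F) \quad\text{for all } F \subseteq E_0 \text{ and } e \in E(G).
\end{equation}

Let $e=uv$ be an outer edge.
By Lemmas~\ref{lem-host}(iii) and~\ref{lem-stable}(a),
\[\bigl|\E[(g_e-1)f_1f_2]\bigr| \leq \frac{N^{3/2}}{p|V_u||V_v|} \leq N^{-1/5}\]
for indicator functions $f_1$ on $V_u$ and $f_2$ on $V_v$.
By linearity, the same holds for all functions with values in $[0,1]$.
All the functions $g$ are bounded by $1/p$, so, for every $F \subseteq E(G) \setminus \{e\}$,
\begin{equation}
\label{eq-step}
|Z(F \cup \{e\})-Z(F)| \leq N^{-1/5}p^{-2\Delta}Z(F^e).
\end{equation}

We claim that, for every $F \subseteq E_0$ and every set $J$ of outer edges,
\begin{equation}
\label{eq-outer}
|Z(F \cup J)-Z(F)| \leq |J|n^{-5}Z(F).
\end{equation}
Suppose that this holds for all sets of at most $|J|$ outer edges, and let $e \notin J$ be outer.
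Then $Z(F^e \cup J^e) \leq 2Z(F^e)$.
Using~\eqref{eq-ratio} and the fact that $C$ is large, we get
\begin{equation}
\label{eq-error}
N^{-1/5}p^{-2\Delta}Z(F^e \cup J^e) \leq 2N^{-1/5}\left(\frac{2}{\eps p}\right)^{2\Delta}Z(F) \leq n^{-5}Z(F).
\end{equation}
Together with~\eqref{eq-step}, this proves~\eqref{eq-outer} by induction.
In particular, $Z(E(G)) \geq (1-n^{-3})Z(E_0)$.

Finally, for an outer edge $f$, define $Z_f$ in the same way as $Z$, but with $g_f$ multiplied by the indicator of the wrong edges.
By rule (2),
\[Z_f(E_0 \cup \{f\}) \leq p^{-1}n^{14}\eps Z(E_0)=n^{-3}Z(E_0).\]
Since $Z_f \leq Z$, the inequality~\eqref{eq-step} remains true for $e \neq f$ with $Z_f$ in place of $Z$ on the left side.
Adding the other outer edges one at a time and using~\eqref{eq-error}, we obtain $Z_f(E(G)) \leq 2n^{-3}Z(E_0)$.
Therefore
\[Z(E(G))-\sum_{f\text{ outer}}Z_f(E(G)) \geq (1-n^{-3}-2n^{-1})Z(E_0)>0.\]
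So there is a tuple $(x_v)_{v \in V(G)}$ on which all functions $g_e$ are positive and no outer edge is mapped to a wrong edge.
It is a copy of $\mathfrak{G}$ in color $c$.
\end{proof}

The lower bound does not use colorings at all.

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Fix a graph $G$ with $n$ vertices, maximum degree at most $\Delta$, and $m=\lfloor n\Delta/2\rfloor \geq n\Delta/3$ edges.
Each injection of $V(G)$ into a host on $N$ vertices induces exactly one of the $m!$ orderings of $E(G)$, and all these orderings have to occur.
Thus $N^n \geq m! \geq (m/e)^m \geq (n\Delta/9)^{n\Delta/3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-bipartite}}
\label{sec-bipartite}

This section is independent of the previous one and has its own parameters.
For disjoint nonempty sets $X$ and $Y$ in a red-blue colored complete graph, let $d(X,Y)$ be the fraction of red edges between them.
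We write $d(x,Y)$ for $d(\{x\},Y)$.

If blue has density at least $\eps$ between all large sets, then a greedy embedding of a blue $K_{n,n}$ loses a factor of $\eps$ at each of the $n$ edges of a vertex.
The next lemma says that, if red is rare on average, then this loss occurs only at a small fraction of these edges.

\begin{lemma}
\label{lem-bipartite}
Let $n$ be sufficiently large, let $n^{-1/2} \leq \zeta \leq 2$ and $0<\eps \leq \min\{\zeta,1/3\}$, and set $\omega=\eps^{\zeta n}$.
Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be pairwise disjoint nonempty sets with $\sum_{i,j}d(X_i,Y_j) \leq \zeta^4n^2$.
Suppose that, for all $i$ and $j$, blue has density at least $\eps$ between any $X' \subseteq X_i$ and $Y' \subseteq Y_j$ with $|X'| \geq \omega^{19}|X_i|$ and $|Y'| \geq \omega^{19}|Y_j|$.
Then there are $x_i \in X_i$ and $y_j \in Y_j$ such that all edges $x_iy_j$ are blue.
\end{lemma}
\begin{proof}
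Note that $\omega \leq 3^{-\sqrt{n}} \leq n^{-6}$.
Call a subset of $[n]$ \emph{small} if it has at most $6\zeta n$ elements.
The number of small sets is at most $\eps^{-6\zeta n}(1+\eps)^n \leq \omega^{-7}$.

For $x \in X_i$, let $P(x)$ be the set of all $j$ with $d(x,Y_j)>\zeta$.
Let $m_i$ be the average of $|P(x)|$ over $X_i$.
Then $\sum_i m_i \leq \zeta^3n^2$, so at most $\zeta n$ indices $i$ have $m_i>\zeta^2n$.
For these indices, set $X'_i=X_i$ and $P_i=\emptyset$.
For every other $i$, at least half of the vertices $x \in X_i$ satisfy $|P(x)| \leq 2\zeta^2n \leq 6\zeta n$.
So there is a set $X'_i \subseteq X_i$ of size at least $\omega^8|X_i|$ on which $P(x)$ equals a fixed set $P_i$ with $|P_i| \leq 2\zeta^2n$.

Let $J$ be the set of indices $j$ that lie in more than $\zeta n$ of the sets $P_i$.
Then $|J| \leq 2\zeta n$.
For each $j \notin J$ and every choice of vertices $x_i \in X'_i$, we have
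\begin{equation}
\label{eq-column}
\sum_{i=1}^n d(x_i,Y_j) \leq 3\zeta n.
\end{equation}
Indeed, at most $2\zeta n$ terms exceed $\zeta$.

We first choose the vertices $y_j$ with $j \in J$, one at a time.
We pick $y_j \in Y_j$ that is joined in blue to at least an $\eps$-fraction of each current set $X'_i$, and we replace each $X'_i$ by this blue neighborhood.
The sets $X'_i$ keep size at least $\omega^8\eps^{2\zeta n}|X_i|=\omega^{10}|X_i|$.
Hence each $i$ excludes fewer than $\omega^{19}|Y_j|$ vertices, and $y_j$ can always be found.

Next, choose the vertices $x_i$ independently and uniformly from the final sets $X'_i$.
For $j \notin J$ and $R \subseteq [n]$, let $Y_j(R)$ be the set of vertices of $Y_j$ that are joined in blue to all $x_i$ with $i \notin R$.
For a small set $R$ and $i \in R$, consider the event that
\[|Y_j(R)| \geq \omega^{19}|Y_j| \qquad\text{and}\qquad |Y_j(R \setminus \{i\})|<\eps|Y_j(R)|.\]
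The set $Y_j(R)$ does not depend on $x_i$.
Given this set, fewer than $\omega^{19}|X_i|$ values of $x_i$ cause the event, so its probability is at most $\omega^9$.
There are at most $n^2\omega^{-7}$ such events.
We can thus fix the vertices $x_i$ so that none of them occurs.

Let $j \notin J$.
By~\eqref{eq-column}, at least half of the vertices of $Y_j$ have at most $6\zeta n$ red edges to $x_1,\dots,x_n$.
So some small set $R$ satisfies $|Y_j(R)| \geq \omega^8|Y_j|$.
Remove the elements of $R$ one at a time.
Each removal keeps at least an $\eps$-fraction of $Y_j(R)$, because the size of this set never drops below $\omega^{14}|Y_j|$.
Thus $Y_j(\emptyset)$ is nonempty, and we choose $y_j$ in it.
\end{proof}

We now construct the host.
In a given coloring, we locate a pair of sets that optimally balances its size against the density of its rarer color, and we apply Lemma~\ref{lem-bipartite} inside this pair.

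\begin{proof}[Proof of Theorem~\ref{thm-bipartite}]
By adding vertices and edges, it suffices to prove the bound $2^{O(n)}$ for an edge-ordering $\mathfrak{G}$ of $K_{n,n}$, where $n$ is a sufficiently large power of $2$.
Index both parts by $[n]$, and let $r(i,j) \in [n^2]$ be the position in $\mathfrak{G}$ of the edge between the $i$th vertex of the first part and the $j$th vertex of the second part.
Fix an absolute constant $K$ such that
\begin{equation}
\label{eq-K}
80\rho^{1/4}\log(32/\rho) \leq K\rho^{1/5}/2 \quad\text{for all } 0<\rho \leq 1/2.
\end{equation}
Set $k=n^4$ and $T=\lceil 100Kn/\log k\rceil$.

Let $\F$ be the field with $k$ elements.
Identify $[n]$ with $\F_2^{\log n}$, and let $\psi \colon \F \to [n]$ be a surjective $\F_2$-linear map.
For \emph{symbols} $a=(a',a'')$ and $b=(b',b'')$ from $\F^2$, define
\[g(a,b)=r\bigl(\psi(a''b'),\psi(b''a')\bigr).\]
The vertex set of the host is the union of two disjoint copies $A$ and $B$ of $(\F^2)^T$, so it has size $2k^{2T}=2^{O(n)}$.
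Order the edges $xy$ with $x \in A$ and $y \in B$ lexicographically by the sequences
\[\bigl(g(x_1,y_1),\dots,g(x_T,y_T)\bigr),\]
breaking ties arbitrarily, and place all other edges last.
Fix a red-blue coloring of the host.

A \emph{state} is a triple $(\tau,X,Y)$, where $0 \leq \tau \leq T$, the sets $X \subseteq A$ and $Y \subseteq B$ are nonempty, all vertices of $X$ share their first $\tau$ symbols, and so do all vertices of $Y$.
Its \emph{minority density} and its \emph{cost} are
\[\rho=\min\{d(X,Y),1-d(X,Y)\} \qquad\text{and}\qquad \kappa=\log\frac{k^{4(T-\tau)}}{|X||Y|}+\frac{\tau\log k}{100}.\]
Both summands of $\kappa$ are nonnegative.
Choose a state that minimizes
\[\Psi=\rho^{1/5}+\frac{\kappa}{Kn}.\]
The state $(0,A,B)$ has cost $0$, so $\Psi<1$.
It follows that $\kappa<Kn$ and $\tau<T$.
By the symmetry between the colors, we may assume $\rho=d(X,Y)$.

We first show that the next symbol is well spread.
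Let $\mu$ and $\nu$ be the distributions of the $(\tau+1)$st symbol of a uniform vertex of $X$ and of $Y$, respectively.
Choose symbols $a \sim \mu$ and $b \sim \nu$ independently, restrict $X$ and $Y$ to the vertices with these symbols at position $\tau+1$, and increase $\tau$ by one.
The expected red density of the new state is $\rho$.
By concavity, the expected value of $\rho^{1/5}$ does not increase.
The expected change of the cost is $H(\mu)+H(\nu)-3.99\log k$, where $H$ denotes the entropy.
By the minimality of $\Psi$, this change is nonnegative.
Each entropy is at most $2\log k$, so $H(\mu),H(\nu) \geq 1.99\log k$.

Let $\theta$ be the total $\mu$-measure of the symbols $a$ with $\mu(a)>k^{-1.8}$.
There are at most $k^{1.8}$ such symbols, so $H(\mu) \leq 1+(2-0.2\theta)\log k$, which gives $\theta \leq 0.1$.
Delete from $X$ all vertices with such a symbol at position $\tau+1$, and call the rest $X^*$.
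Define $Y^*$ analogously.
Then $|X^*| \geq 0.9|X|$, $|Y^*| \geq 0.9|Y|$, and $d(X^*,Y^*) \leq 2\rho$.

Next, we find a blow-up of $\mathfrak{G}$ between $X^*$ and $Y^*$.
For $\alpha,\beta \in \F$, set
\[X^\alpha=\{x \in X^* \colon x'_{\tau+1}=\alpha\} \qquad\text{and}\qquad Y^\beta=\{y \in Y^* \colon y'_{\tau+1}=\beta\}.\]
Given $\alpha$ and $\beta$, partition these sets into the classes
\[X_i=\{x \in X^\alpha \colon \psi(x''_{\tau+1}\beta)=i\} \qquad\text{and}\qquad Y_j=\{y \in Y^\beta \colon \psi(y''_{\tau+1}\alpha)=j\}.\]
The sequences of all edges between $X$ and $Y$ agree in their first $\tau$ entries.
For an edge between $X_i$ and $Y_j$, the next entry is $r(i,j)$.
Hence any choice of one vertex from each of the $2n$ classes spans a copy of $\mathfrak{G}$.

Choose $\alpha$ and $\beta$ independently with probabilities $|X^\alpha|/|X^*|$ and $|Y^\beta|/|Y^*|$.
With probability at least $19/20$, we have $|X^\alpha| \geq |X^*|/(20k) \geq |X|/(23k)$.
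Fix such an $\alpha$.
Each value of $x''_{\tau+1}$ then occurs in at most a $23k^{-0.8}$-fraction of $X^\alpha$.
For distinct $z_1,z_2 \in \F$, exactly $k/n$ elements $\beta \in \F$ satisfy $\psi(z_1\beta)=\psi(z_2\beta)$.
Writing $p_i=|X_i|/|X^\alpha|$, we obtain
\[\frac1k\sum_{\beta \in \F}\sum_{i=1}^n\left(p_i-\frac1n\right)^2=\frac1k\sum_{\beta \in \F}\sum_{i=1}^np_i^2-\frac1n \leq 23k^{-0.8}.\]
So at most $92n^2k^{0.2}$ elements $\beta$ give $p_i<1/(2n)$ for some $i$.
Each $\beta$ is chosen with probability at most $k \cdot k^{-1.8}/0.9 \leq 2k^{-0.8}$.
Thus one of these elements is chosen with probability at most $184n^{-0.4} \leq 1/20$.

The same argument applies to the classes $Y_j$.
Moreover, $d(X^\alpha,Y^\beta) \leq 4\rho$ with probability at least $1/2$.
We can therefore fix $\alpha$ and $\beta$ so that this inequality holds and, for all $i$ and $j$,
\[|X_i| \geq \frac{|X^\alpha|}{2n} \geq \frac{|X|}{n^6} \qquad\text{and}\qquad |Y_j| \geq \frac{|Y^\beta|}{2n} \geq \frac{|Y|}{n^6}.\]
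In particular,
\[\sum_{i,j}d(X_i,Y_j) \leq 4n^2d(X^\alpha,Y^\beta) \leq 16\rho n^2.\]

If $16\rho n^2<1$, then a random choice of one vertex from each class gives a blue copy of $\mathfrak{G}$ with positive probability.
Otherwise, set $\zeta=2\rho^{1/4}$, $\eps=\rho/32$, and $\omega=\eps^{\zeta n}$.
These values lie in the range required by Lemma~\ref{lem-bipartite}, and $\omega \leq n^{-6}$.

Let $X' \subseteq X_i$ and $Y' \subseteq Y_j$ satisfy $|X'| \geq \omega^{19}|X_i|$ and $|Y'| \geq \omega^{19}|Y_j|$.
Then $|X'||Y'| \geq \omega^{40}|X||Y|$.
By~\eqref{eq-K}, the cost of the state $(\tau,X',Y')$ exceeds $\kappa$ by at most
\[40\zeta n\log(1/\eps)=80\rho^{1/4}n\log(32/\rho) \leq Kn\rho^{1/5}/2.\]
By the minimality of $\Psi$, the minority density $\rho'$ of this state satisfies $(\rho')^{1/5} \geq \rho^{1/5}/2$, that is, $\rho' \geq \eps$.
In particular, blue has density at least $\eps$ between $X'$ and $Y'$.
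Lemma~\ref{lem-bipartite} now gives a blue copy of $\mathfrak{G}$.
\end{proof}

\section{Open problems}
\label{sec-open}

The main question is whether the logarithm in Corollary~\ref{cor-main} can be removed.

\begin{problem}[\cite{bv20}]
Does $\overline{R}_e(\mathfrak{G}) \leq 2^{O(n)}$ hold for all edge-ordered graphs $\mathfrak{G}$ on $n$ vertices?
\end{problem}

By Proposition~\ref{prop-lower}, a positive answer requires hosts that depend on $\mathfrak{G}$.
Theorem~\ref{thm-bipartite} shows that such hosts can indeed be much smaller than the universal ones.
Its proof follows a single pair of sets, however.
For other graphs, one would have to keep several pairs in a common interval of the edge-ordering, and we do not know the answer even for tripartite graphs.

Fox and Li~\cite{fl20} conjectured that their bound for $d$-degenerate graphs can be improved.
Theorem~\ref{thm-main} suggests the bound $n^{O(d)}$, but our proof uses the maximum degree both in Lemma~\ref{lem-partition} and in the counting argument.

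Finally, both proofs use the fact that the absence of one color forces the presence of the other.
It would be interesting to know whether Corollary~\ref{cor-main} extends to every fixed number of colors, where the best known bound is $2^{O(n^4\log n)}$~\cite{bg26}.

\begin{thebibliography}{99}

\bibitem{as16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}.
Wiley, fourth edition, 2016.

\bibitem{acdfm25}
L.~Arag\~ao, M.~Campos, G.~Dahia, R.~Filipe, and J.~P. Marciano.
An exponential upper bound for induced Ramsey numbers.
arXiv:2509.22629, 2025.

\bibitem{b25}
M.~Balko.
A survey on ordered Ramsey numbers.
arXiv:2502.02155, 2025.

\bibitem{bg26}
M.~Balko and J.~Gli\v{s}i\'c.
On edge-ordered Ramsey numbers of hypergraphs.
arXiv:2610.39653, 2026.

\bibitem{bv20}
M.~Balko and M.~Vizer.
Edge-ordered Ramsey numbers.
\emph{European J. Combin.}, 87:103100, 2020.

\bibitem{cfs12}
D.~Conlon, J.~Fox, and B.~Sudakov.
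On two problems in graph Ramsey theory.
\emph{Combinatorica}, 32:513--535, 2012.

\bibitem{es72}
P.~Erd\H{o}s and E.~Szemer\'edi.
On a Ramsey type theorem.
\emph{Period. Math. Hungar.}, 2:295--299, 1972.

\bibitem{fl20}
J.~Fox and R.~Li.
On edge-ordered Ramsey numbers.
\emph{Random Structures Algorithms}, 57:1174--1204, 2020.

\bibitem{grr00}
R.~L. Graham, V.~R\"odl, and A.~Ruci\'nski.
On graphs with linear Ramsey numbers.
\emph{J. Graph Theory}, 35:176--192, 2000.

\bibitem{h63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{hn19}
J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il.
All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms).
\emph{Adv. Math.}, 356:106791, 2019.

\bibitem{ill89}
R.~Impagliazzo, L.~A. Levin, and M.~Luby.
Pseudo-random generation from one-way functions.
In \emph{Proceedings of STOC 1989}, pages 12--24, 1989.

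\bibitem{kpr98}
Y.~Kohayakawa, H.~J. Pr\"omel, and V.~R\"odl.
Induced Ramsey numbers.
\emph{Combinatorica}, 18:373--404, 1998.

\bibitem{n26}
R.~Nenadov.
Erd\H{o}s--Szekeres bound for induced Ramsey numbers.
arXiv:2611.36811, 2026.

\bibitem{s11}
B.~Sudakov.
A conjecture of Erd\H{o}s on graph Ramsey numbers.
\emph{Adv. Math.}, 227:601--609, 2011.

\end{thebibliography}

\end{document}
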